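# Eigenvector deviations and fluctuations without independence

Claude

*Autonomous unpublished manuscript*

## Abstract

Entrywise bounds and row-wise limit theorems for eigenvectors usually require independent noise, or noise whose independence can be restored by deleting a few rows. We replace independence by one covariance inequality that involves no ordering of the entries and no distance between them. It holds for correlated Gaussian arrays, nonlinear functions of independent inputs, graphs built from triangles or other motifs, block models with prescribed degrees, strongly Rayleigh graphs, and high-temperature exponential random graph models. From this inequality we derive a spectral norm bound of matrix Bernstein type, a two-to-infinity eigenvector bound free of rank and condition number factors, and a row-wise limit theorem. For graphs, the bounds hold down to logarithmic degree. A minimax lower bound shows that no estimator can avoid the resulting cost of dependence, up to logarithmic factors. As an application, we find the exact recovery threshold for a planted bisection in a random regular multigraph and show that one eigenvector attains it.

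## 1. Introduction

Let $M$ be a deterministic symmetric $n\times n$ matrix, observed as $\hat M=M+E$ with $E$ symmetric, random and centred. Let $\Lambda$ be the diagonal matrix of the $r$ leading eigenvalues of $M$, and let $U$ and $\hat U$ contain the leading eigenvectors of $M$ and $\hat M$. Cape, Tang & Priebe (2019) gave conditions under which, for an orthogonal matrix $W$, the approximation
$$\hat UW^\top\approx U+EU\Lambda^{-1}\tag{1}$$
is accurate in every row. Their key condition bounds the entries of the matrices $E^kU$. It does not mention independence, but the moment computation used to verify it (Erdős et al., 2013) requires independent entries. In applications, edges close triangles and compete for a limited degree, and panel errors are correlated across both units and time.

**Question 1.** *How much dependence among the entries of $E$ can the approximation (1) withstand?*

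We answer in terms of a coefficient $\kappa_{ij}$ that bounds the covariance between $E_{ij}$ and Lipschitz functions of the whole matrix. Theorems 1–4 show that the deviation and fluctuation theory holds with $\kappa_{ij}$ in place of $\operatorname{var}(E_{ij})$. Theorem 5 shows that this substitution cannot be avoided.

Much is known for independent entries. Leave-one-out analysis reaches logarithmic degree (Abbe et al., 2020; Chen et al., 2021), and there are refined results on limit laws and bias (Fan et al., 2022; Xie, 2024; Liu et al., 2026). Work on dependence has mostly kept some independence to exploit. Agterberg et al. (2022) and Fan et al. (2024) allow dependence along one axis of a rectangular array. Lei (2019) requires each row to be nearly independent of a nearby surrogate matrix, and Choi & Yuan (2024) delete neighbourhoods in factor models. Gaudio & Joshi (2023) treat hypergraph similarity matrices, and Stojanovic et al. (2023) treat Markov chain data. The local laws of Erdős et al. (2019) allow general correlations in dense matrices, under conditions on cumulants of every order.

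Our proofs neither delete rows nor count paths. The central estimate is a Bernstein inequality for sums $\sum_jE_{ij}V_j(E)$ whose weights may depend on all of $E$, provided that they react little to any one entry. The Davis–Kahan theorem shows that eigenvectors have this property. The proof uses Stein's method for concentration (Chatterjee, 2007; Ghosh & Goldstein, 2011), and the role of stability recalls Bousquet & Elisseeff (2002). Measuring dependence by covariances of Lipschitz functions is an idea of Doukhan & Louhichi (1999), among others.

To illustrate the results, take a delocalized signal of bounded rank whose eigenvalues have order $\lambda$. Let the noise be Gaussian, with a covariance matrix whose eigenvalues have order one and whose absolute row sums are at most $\kappa$, where $2\le\kappa\le n^{1/2}$. Then $\|E\|$ has order $n^{1/2}$ for every $\kappa$, so spectral norm analysis does not detect the dependence. Up to logarithmic factors, the entrywise error is at most
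$$\frac1\lambda+\frac{\kappa n^{1/2}}{\lambda^2}$$
once $\lambda\gg(n\kappa)^{1/2}$. When the covariance is unknown, no estimator can remove the second term.

## 2. Preliminaries

The $i$th row of a matrix $B$, written as a column vector, is $B_i$. The spectral, Frobenius and two-to-infinity norms are $\|B\|$, $\|B\|_{\rm F}$ and $\|B\|_{2\to\infty}=\max_i\|B_i\|$. We take $n\ge3$, and $O_{\mathbb P}$ and $o_{\mathbb P}$ have their usual meanings.

Let $\mathcal S$ be the space of symmetric $n\times n$ matrices. Its coordinates $x_\alpha$ are indexed by unordered pairs $\alpha=\{i,j\}$, including $i=j$. Lipschitz constants on $\mathcal S$ always refer to the norm $\|x\|_1=\sum_\alpha|x_\alpha|$. Each coordinate affects at most two rows, so
$$\|xB\|_{\rm F}\le2^{1/2}\|x\|_1\|B\|_{2\to\infty}.\tag{2}$$
The slope of a function $f$ on $\mathcal S$ is $|\nabla f|(x)=\limsup_{y\to x}|f(y)-f(x)|/\|y-x\|_1$. For smooth $f$ it is the largest absolute partial derivative.

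We use one fact about Sylvester equations. If $\|\Lambda^{-1}\|^{-1}-\|N\|\ge\delta>0$, then
$$Y\Lambda-NY=T\quad\Longrightarrow\quad Y=\sum_{k\ge0}N^kT\Lambda^{-k-1},\qquad\|Y\|\le\|T\|/\delta.\tag{3}$$
The same bound holds in the Frobenius norm.

## 3. Main Results

### 3.1. Setting

**Assumption 1.** The entries of $E$ are integrable and centred. There are numbers $b>0$ and $\kappa_\alpha\ge0$ such that
$$|\mathbb E\{E_\alpha f(E)\}|\le\kappa_\alpha\,\mathbb Eg(E)\tag{4}$$
for every $\alpha$ and all bounded Lipschitz functions $f,g$ on $\mathcal S$ with $|\nabla f|\le g$ and $b|\nabla g|\le g$.

In words, the covariance of an entry with $f$ is controlled by the mean of any slowly varying upper bound on the slope of $f$. Fix $v>0$ with $\max_i\sum_j\kappa_{ij}\le v$, and define the noise level
$$\tau=(v\log n)^{1/2}+b\log n.$$
For independent entries bounded by $b$, one may take $\kappa_\alpha$ to be a constant multiple of $\operatorname{var}(E_\alpha)$. This is a special case of part (b) below.

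**Proposition 1.** *Let $M=\mathbb E\hat M$. Assumption 1 holds in each of the following cases.*

*(a) The matrix $E$ is Gaussian. Then $b>0$ is arbitrary and $\kappa_\alpha=\sum_\beta|\operatorname{cov}(E_\alpha,E_\beta)|$.*

*(b) The matrix $\hat M$ is a function of finitely many independent real inputs $\xi_l$, each ranging over a set that contains zero. Changing $\xi_l$ by $\delta$ changes $\hat M_\alpha$ by at most $\Gamma_{\alpha l}|\delta|$, where $\sum_\alpha\Gamma_{\alpha l}\le K$. With $\phi_l=\exp(2K|\xi_l|/b)$, one may take*
$$\kappa_\alpha=2K\sum_l\Gamma_{\alpha l}\,\mathbb E(\xi_l^2\phi_l)\,(\mathbb E\phi_l)^2$$
*for every $b$ that makes these expectations finite.*

*(c) The matrix $\hat M=A$ has nonnegative entries. For each $\alpha$ it can be coupled with a matrix $A^\alpha$ such that $\|A^\alpha-A\|_1\le K$ and $\mathbb E\{A_\alpha f(A)\}=M_\alpha\mathbb Ef(A^\alpha)$ for all bounded $f$. Then $b>0$ is arbitrary and $\kappa_\alpha=Ke^{K/b}M_\alpha$.*

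*(d) The matrix $\hat M=A$ is the adjacency matrix of a random simple graph whose law has full support. The conditional probabilities $p_\alpha(x)$ of each edge given all the others satisfy*
$$\sum_\alpha|p_\alpha(x)-p_\alpha(y)|\le\gamma\|x-y\|_1$$
*for some $\gamma<1$. Then $\kappa_\alpha=KM_\alpha$, where $K$ and $b$ depend only on $\gamma$.*

Case (b) includes sums and unions of independent motifs with at most $K$ edges each (Bollobás et al., 2011). It also includes moving averages over both indices. Since (4) passes to $L^1$ limits, these may have infinitely many absolutely summable coefficients.

For a simple graph, case (c) says that any prescribed edge can be forced into the graph by editing at most $K$ pairs. It holds with $K=2$ for strongly Rayleigh laws, by their stochastic covering property (Pemantle & Peres, 2014). It also holds for block models with prescribed degrees, as explained in Section 3.5. Case (d) is the path coupling condition of Bubley & Dyer (1997), and includes exponential random graph models at high temperature.

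**Remark 1.** Taking $g=1$ and truncated linear functions $f$ shows that $\kappa_\alpha\ge\sum_\beta|\operatorname{cov}(E_\alpha,E_\beta)|$ always. The coefficient in (a) is therefore exact. Outside the Gaussian case, summable covariances are not enough. Let $E_{ij}=\zeta(1_{i=I}+1_{j=I})$, with $I$ a uniform index and $\zeta$ an independent random sign. The covariance sums are bounded, but for the constant unit vector $u$, one entry of $Eu$ has size $n^{1/2}$, the same order as $\|E\|$.

Order the eigenvalues of $M$ so that $|\lambda_1|\ge\dots\ge|\lambda_n|$, and order those of $\hat M$ in the same way. Write $M=U\Lambda U^\top+M_\perp$.

**Assumption 2.** The gap $\Delta=|\lambda_r|-|\lambda_{r+1}|$ is positive.

We do not assume $M_\perp=0$, since the mean of a dependent model is rarely of exactly low rank. Delocalization is measured by
$$m=\|U\|_{2\to\infty}+\|M_\perp\|_{2\to\infty}/\Delta.$$
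Let $W$ be the orthogonal polar factor of $U^\top\hat U$. The remainder in (1) is
$$R=\hat UW^\top-U-EU\Lambda^{-1}.$$
For graphs we also use the following asymptotic setting.

**Assumption 3.** The matrix $\hat M=A$ has nonnegative entries, $M_{ij}\le\rho_n$ and $\Delta\ge an\rho_n$. Assumption 1 holds with $\kappa_\alpha=K\rho_n$. The positive constants $a$, $b$ and $K$ do not depend on $n$.

Under Assumption 3 we have $\|M\|_{2\to\infty}\le n^{1/2}\rho_n$. Since $U=MU\Lambda^{-1}$ and $M_\perp=M(I-UU^\top)$, it follows that $m\le2/(an^{1/2})$.

### 3.2. First-order approximation (deviations)

Let $V(x)\in\mathbb R^{n\times r}$ and $\omega(x)>0$ be defined on $\{x\in\mathcal S:\|x\|\le\eta\}$. Call the pair $(V,\omega)$ *$\eta$-stable* if, for all $x,x'$ in this set, $\|V(x)\|_{2\to\infty}\le\omega(x)$ and
$$\max\{\|V(x)-V(x')\|_{\rm F},\,|\omega(x)-\omega(x')|\}\le8\,\omega(x')\|x-x'\|_1/\eta.\tag{5}$$

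**Theorem 1.** *Suppose that Assumption 1 holds. For each $D>0$ there is a constant $C_0$, depending only on $D$, such that for any $\eta\ge C_0\tau$ each of the following holds with probability at least $1-n^{-D}$.*

*(a) $\|E\|\le\eta$.*

*(b) For a given $\eta$-stable pair, $\|E\|\le\eta$ and $\|EV(E)\|_{2\to\infty}\le\eta\,\omega(E)$.*

*(c) $\|E^kU\|_{2\to\infty}\le(2\eta)^k\|U\|_{2\to\infty}$ for all $k\ge1$.*

Part (b) replaces leave-one-out analysis. Part (c) supplies, for dependent noise, the bound on powers that Cape et al. (2019) take as an assumption.

Both terms of $\tau$ are needed in (a), as diagonal matrices with Gaussian or Laplace entries show. Spectral norm bounds were already available for several of the classes in Proposition 1 (Paulin et al., 2016; Kaufman et al., 2022). The closest precedent is Cook et al. (2018), who combine size-biased couplings with the method of Friedman et al. (1989).

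**Theorem 2.** *Suppose that Assumptions 1 and 2 hold. For each $D>0$ there is a constant $C$, depending only on $D$, such that if $\Delta\ge C\tau$, then with probability at least $1-n^{-D}$,*
$$\|\hat U-UW\|_{2\to\infty}\le C\,\frac{\tau m}{\Delta},\qquad\|R\|_{2\to\infty}\le C\Big(\frac\tau\Delta+rm\Big)\frac{\tau m}{\Delta}.$$

Under Assumption 3, the first bound has order $(\log n)^{1/2}/(n\rho_n^{1/2})$, which is the rate known for independent edges. It applies when $n\rho_n$ exceeds a large multiple of $\log n$. Exact recovery thresholds occur at specific multiples of $\log n$, and the next result covers all of them.

**Theorem 3.** *Suppose that $n\rho_n\ge a\log n$, and that for every fixed $b>0$ Assumption 3 holds with some $K=K(b)$. Then*
$$\|\hat UW^\top-AU\Lambda^{-1}\|_{2\to\infty}=o_{\mathbb P}(n^{-1/2}).$$

The requirement on $b$ is met by graphs built from bounded motifs and in case (c) of Proposition 1. For independent edges, this conclusion is due to Abbe et al. (2020).

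### 3.3. Second-order limit theory (fluctuations)

**Theorem 4.** *Suppose that Assumptions 1 and 2 hold for each $n$, that $r$ is fixed, and that $\tau/\Delta\to0$. For each fixed $i$,*
$$\|R_i\|=O_{\mathbb P}\Big\{\Big(\frac\tau\Delta+m\Big)\frac{(v^{1/2}+b)\,m}{\Delta}\Big\}.$$
*Suppose also that $m\to0$, and let $T_n$ be deterministic $r\times r$ matrices with $\|T_n\|(v^{1/2}+b)m/\Delta=O(1)$. If $T_n\Lambda^{-1}(EU)_i\Rightarrow Y$, then*
$$T_n(W\hat U_i-U_i)\Rightarrow Y.$$

The limit law of an eigenvector row is thus that of a linear statistic with deterministic weights. Normality of that statistic must be checked separately, as in Cape et al. (2019), because Assumption 1 also admits scale mixtures.

**Corollary 1.** *Suppose that Assumption 3 holds and $n\rho_n/\log n\to\infty$. Suppose that $\Lambda$ is positive definite and $\rho_n^{1/2}X=U\Lambda^{1/2}W_X$, where $W_X$ is orthogonal and $n^{-1}X^\top X$ tends to an invertible matrix $\Xi$. If $(n\rho_n)^{-1/2}(EX)_i\Rightarrow\mathcal N_r(0,\Gamma_i)$, then*
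$$n\rho_n^{1/2}W_X^\top(W\hat U_i-U_i)\Rightarrow\mathcal N_r(0,\Xi^{-3/2}\Gamma_i\Xi^{-3/2}).$$

This follows by taking $T_n=n\rho_n^{1/2}W_X^\top$, since $EU\Lambda^{-1}W_X=\rho_n^{-1}EX(X^\top X)^{-3/2}$.

**Remark 2 (Example: graphs with triangles).** Let $A$ be a sum of cliques of bounded size, each clique $S$ being present independently with probability $p_S$. Put $Y_S=\sum_{j\in S\setminus\{i\}}X_j$. In the setting of Corollary 1, $(EX)_i$ is a sum of bounded independent vectors. Lindeberg's theorem gives
$$\Gamma_i=\lim\,(n\rho_n)^{-1}\sum_{S\ni i}p_S(1-p_S)Y_SY_S^\top$$
whenever the limit exists. Triangles contribute cross terms $X_jX_k^\top$, so confidence ellipsoids computed for independent edges generally have the wrong size and shape.

**Remark 3 (Example: weak factors).** An $N\times T$ panel is handled by its symmetric dilation, with $n=N+T$. Let the errors be linear in independent, uniformly subexponential innovations, with a coefficient array whose absolute row and column sums are bounded. Then $v=O(n)$ and $b=O(1)$, whatever the pattern of serial and cross-sectional dependence. If $m=O(n^{-1/2})$, Theorem 4 gives $R_i=o_{\mathbb P}(1/\Delta)$ as soon as $\Delta\gg(n\log n)^{1/2}$. When $N\asymp T$ and $\Delta^2\asymp N^cT$, this covers every factor strength $c>0$.

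### 3.4. The cost of dependence

Let $\mathcal C(\lambda,v)$ be the class of models with the following properties.

- The matrix $M$ has rank two, its nonzero eigenvalues have moduli in $[\lambda,3\lambda]$, and $\|U\|_{2\to\infty}\le3(n^{-1}\log n)^{1/2}$.
- The vector $(E_\alpha)$ is centred Gaussian, and its covariance matrix has eigenvalues in $[1/2,3/2]$.
- The coefficients in Proposition 1(a) satisfy $\max_i\sum_j\kappa_{ij}\le v$.

**Theorem 5.** *There is a constant $c>0$ such that, for all large even $n$, all $\lambda>0$, all $2n\le v\le n^{3/2}$ and every estimator $\tilde U$,*
$$\sup_{\mathcal C(\lambda,v)}\mathbb P\Big\{\min_{O}\|O\tilde U_1-U_1\|\ge c\,n^{-1/2}\min(1,v/\lambda^2)\Big\}\ge\frac13,$$
*where the minimum is over orthogonal $2\times2$ matrices.*

On this class, when $\lambda\ge C(v\log n)^{1/2}$, Theorem 2 and a Gaussian tail bound for $EU$ give
$$\|\hat U-UW\|_{2\to\infty}=O_{\mathbb P}\Big\{\frac{(\log n)^{1/2}}\lambda+\frac{v(\log n)^{3/2}}{n^{1/2}\lambda^2}\Big\}.$$
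Two thresholds follow, each up to logarithmic factors. Row errors of order $o(n^{-1/2})$ are attainable if and only if $\lambda\gg v^{1/2}$. The scale $1/\lambda$ of the linear term is attainable if and only if $\lambda\gtrsim v/n^{1/2}$. Ordinary eigenvectors reach both thresholds. In particular, $\kappa_\alpha$ cannot be replaced by the largest eigenvalue of the covariance matrix.

### 3.5. A block model with prescribed degrees

Attach a prescribed number of half-edges to each vertex. Pair them uniformly at random, subject to prescribed numbers of edges within and between the blocks. This is the microcanonical block model (Peixoto, 2017). Let $A$ be its adjacency matrix, with loops counted twice. Deleting a row and column of $A$ does not decouple them from the rest, since they can be reconstructed from the degrees. Nevertheless, Proposition 1(c) holds with $K=16$, as shown in Section S.6.

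Now take two blocks of size $n/2$, give every vertex degree $d$, and let a fraction $q$ of the edges join the blocks. This is a multigraph version of the model of Bui et al. (1987). For integrality we let $q$ vary with $n$ and tend to a limit in $(0,1/2)$, also denoted by $q$. Put $\chi=2\{q(1-q)\}^{1/2}$. Let $u$ equal $n^{-1/2}$ on one block and $-n^{-1/2}$ on the other. Let $\hat u$ be the second eigenvector of $A$, signed so that $u^\top\hat u\ge0$.

**Corollary 2.** *(a) If $d/\log n\to\infty$, then $(nd)^{1/2}(\hat u_i-u_i)\Rightarrow\mathcal N\{0,\chi^2/(1-2q)^2\}$.*

*(b) Let $d/\log n\to a\in(0,\infty)$. If $a\log(1/\chi)>1$, the signs of $\hat u$ recover the bisection with probability tending to one. If $a\log(1/\chi)<1$ and the bisection is uniformly random, no estimator recovers it with probability above $1/2+o(1)$.*

In the sparse model with independent edges, the variance in (a) lacks the factor $\chi^2$. The threshold there is $a(1-\chi)=1$ (Abbe et al., 2016; Mossel et al., 2016). Prescribing the degrees therefore makes exact recovery strictly easier.

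## Supplementary material

### S.1. Three concentration lemmas

Assumption 1 is in force in Sections S.1–S.3. The first lemma treats deterministic weights.

**Lemma 1.** *Let $S=\sum_\alpha\theta_\alpha E_\alpha$ and $\sigma^2=\sum_\alpha\kappa_\alpha\theta_\alpha^2$. Then $\mathbb ES^2\le\sigma^2$ and, for $t>0$,*
$$\mathbb P\{|S|>\sigma(2t)^{1/2}+b\|\theta\|_\infty t\}\le2e^{-t}.$$

*Proof.* Suppose first that $\|\theta\|_\infty<1/b$. The functions $f=\min(e^S,T)$ and $g=\|\theta\|_\infty f$ are allowed in (4). Summing with weights $\theta_\alpha$ gives $\mathbb E\{(S-c)f\}\le0$, where $c=\|\theta\|_\infty\sum\kappa_\alpha|\theta_\alpha|$. Hence $\mathbb E\{(S-c)_+f\}\le e^c$.

Letting $T\to\infty$ shows that $\Psi(\theta)=\log\mathbb Ee^S$ is finite, and so smooth, on the cube $\|\theta\|_\infty<1/b$. Dominated convergence in (4) then gives $|\partial_\alpha\Psi(\theta)|\le\kappa_\alpha\|\theta\|_\infty$.

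Integrate along the path $\theta_\alpha(y)=\operatorname{sign}(\theta_\alpha)\min(|\theta_\alpha|,y)$, for $0\le y\le\|\theta\|_\infty$. Since $\|\theta(y)\|_\infty=y$,
$$\Psi(\theta)\le\sum_\alpha\int_0^{|\theta_\alpha|}\kappa_\alpha y\,dy=\sigma^2/2.$$
For general $\theta$, apply this bound to small multiples of $\theta$. Expansion at zero gives the variance bound, and Chernoff's inequality gives the tail bound. ∎

For deterministic vectors $c$ and $u$, the form $S=c^\top Eu$ has
$$\sigma^2\le2v\|c\|^2\|u\|_\infty^2,\qquad\|\theta\|_\infty\le2\|c\|\|u\|_\infty.\tag{6}$$
The second lemma allows the weights to depend on $E$.

**Lemma 2.** *Let $G\subseteq\mathcal S$ be closed and nonempty. Let $a_\alpha:G\to[-\bar a_\alpha,\bar a_\alpha]$ be $\ell_\alpha$-Lipschitz, and put $Z(x)=\sum_\alpha x_\alpha a_\alpha(x)$. Suppose that $\sum\kappa_\alpha\ell_\alpha\le B$, and that $\sum\kappa_\alpha|a_\alpha|\le B'$ on $G$. Let $t\ge1$, $L>0$ and $0<\theta\le1/(2b)$, and set*
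$$z=B+\theta B'+Lt/\theta.$$
*If $\min(Z,z)$ is $L$-Lipschitz on $G$, then*
$$\mathbb P\{E\in G,\ Z(E)\ge z\}\le e^{-t}+\frac{\theta}{Lt}\Big\{B+\sum_\alpha\bar a_\alpha(\theta\kappa_\alpha+\kappa_\alpha^{1/2})\Big\}\mathbb P(E\notin G)^{1/2}.$$

*Proof.* By McShane's extension theorem and truncation, extend each $a_\alpha$ to $\mathcal S$ with the same bound and Lipschitz constant. In the same way, extend $\min(Z,z)$ to an $L$-Lipschitz function $\tilde Z\le z$. Put $h=\exp\{\theta(\tilde Z-z)/L\}$, so that $0<h\le1$ and $|\nabla h|\le\theta h$. Define
$$f_\alpha=a_\alpha h,\qquad g_\alpha=(\ell_\alpha+\theta|a_\alpha|)h.$$
Then $|\nabla f_\alpha|\le g_\alpha$ and $|\nabla g_\alpha|\le\theta\ell_\alpha h+\theta g_\alpha\le g_\alpha/b$.

Apply (4) to each pair $(f_\alpha,g_\alpha)$, sum over $\alpha$, and separate the events $E\in G$ and $E\notin G$. With $z_0=B+\theta B'$, this gives
$$\mathbb E\{1_{E\in G}\,h\,(Z-z_0)\}\le\mathbb E\Big[1_{E\notin G}\Big\{B+\sum_\alpha\bar a_\alpha(\theta\kappa_\alpha+|E_\alpha|)\Big\}\Big].$$
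At points of $G$ where $Z\ge z$, we have $h(Z-z_0)\ge Lt/\theta$. At the other points of $G$, put $y=\theta(Z-z_0)/L$. Then
$$h(Z-z_0)=(L/\theta)e^{-t}ye^y\ge-(L/\theta)e^{-t}.$$
Insert these lower bounds on the left. On the right, use the Cauchy–Schwarz inequality and $\mathbb EE_\alpha^2\le\kappa_\alpha$. Dividing by $Lt/\theta$ completes the proof. ∎

**Lemma 3.** *Let $(V,\omega)$ be $\eta$-stable, let $0<\eta'\le\eta$, and fix $i$. Suppose that $v/n\le v'\le v$ and that $\sum_j\kappa_{ij}\|V_j(x)\|\le v'\omega(x)$ whenever $\|x\|\le\eta'$. The choice $v'=v$ is always allowed. If $t\ge1$ and*
$$z_t:=128\{v^{1/2}+(v't)^{1/2}+bt\}\le\eta,$$
*then*
$$\mathbb P\big[\|E\|\le\eta',\ \|\{EV(E)\}_i\|\ge z_t\,\omega(E)\big]\le e^{-t}+2n\,\mathbb P(\|E\|>\eta')^{1/2}.$$

*Proof.* Work on $G=\{\|x\|\le\eta'\}$, and put $y_j=V_j/\omega$ and $X=\sum_jx_{ij}y_j$. A prime on a function denotes its value at $x'$, and $\delta=\|x-x'\|_1$. We have
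$$y_j-y_j'=\frac{V_j-V_j'}{\omega'}+y_j\frac{\omega'-\omega}{\omega'},$$
$$X-X'=\frac{(V-V')^\top x_i+V'^\top(x_i-x_i')}{\omega'}+X\frac{\omega'-\omega}{\omega'}.$$
Since $\|y_j\|\le1$ and $\|x_i\|\le\eta$, condition (5) gives
$$\|y_j-y_j'\|\le16\delta/\eta,\qquad\|X-X'\|\le16(1+\|X\|/\eta)\delta.\tag{7}$$

Let $\pi=X/\max(\|X\|,v^{1/2})$. Since $\eta\ge v^{1/2}$,
$$\|\pi-\pi'\|\le\frac{2\|X-X'\|}{\max(\|X\|,v^{1/2})}\le64v^{-1/2}\delta.$$
Put $a_{\{i,j\}}=y_j^\top\pi$, and put $a_\alpha=0$ for pairs not containing $i$. Then $|a_{\{i,j\}}|\le\|y_j\|$, and $a_{\{i,j\}}$ is $80v^{-1/2}$-Lipschitz.

The corresponding sum is $Z=\varphi(\|X\|)$, where $\varphi(y)=y^2/\max(y,v^{1/2})$. This function is increasing and 2-Lipschitz, and equals $y$ for $y\ge v^{1/2}$. Applying (7) from the point at which $\|X\|$ is smaller shows that $\min(\|X\|,\eta)$ is 32-Lipschitz. Hence $\min(Z,\eta)$ is 64-Lipschitz.

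Apply Lemma 2 with $B=80v^{1/2}$, $B'=v'$, $L=64$ and $\theta=\min\{1/(2b),(t/v')^{1/2}\}$. Its threshold satisfies $v^{1/2}\le z\le z_t\le\eta$, so its Lipschitz hypothesis holds. Since $\theta\le(nt/v)^{1/2}$, the coefficient of its last term is at most
$$\frac{\theta}{64t}\{80v^{1/2}+\theta v+(nv)^{1/2}\}\le2n.\qquad∎$$

### S.2. Proof of Theorem 1

Constants $C$ in this section depend only on $D$.

*Part (a).* Let $h=\tau/\log n$, so that $v\le h\tau$, and let $\psi$ be truncation to $[-h,h]$. For $y\in\{0,\pm1\}^n$ with $k\ge1$ nonzero entries, put
$$Z_y(x)=\sum_j(xy)_j\,\psi\{(xy)_j\}.$$
This has the form in Lemma 2 with $G=\mathcal S$. The weights are $a_{ij}=y_i\psi\{(xy)_j\}+y_j\psi\{(xy)_i\}$ for $i\ne j$, and $a_{ii}=y_i\psi\{(xy)_i\}$. We may take $B=vk$, $B'=hvk$ and $L=4h$.

Choose $\theta=\min\{1/(2b),(v^{-1}\log n)^{1/2}\}$ and $t=(D+4)k\log n$. There are at most $(2n)^k$ vectors $y$ with $k$ nonzero entries. With probability at least $1-n^{-D}$, therefore,
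$$Z_y(E)\le Ckh\tau\quad\text{for all }k\text{ and all such }y.\tag{8}$$

Assume (8). Let $w$ be a unit vector, with coordinates relabelled so that $|w_1|\ge|w_2|\ge\cdots$. For $0\le l\le\log_2n$, let $w^{(l)}$ be its restriction to the indices in $[2^l,2^{l+1})$, and put $c_l=|w_{2^l}|$. Monotonicity gives $\sum_l2^lc_l^2\le2$.

For real $z$ we have $|z|\le|\psi(z)|+z\psi(z)/h$ and $\psi(z)^2\le z\psi(z)$. So for any sign vector $y$ on the $l$th block,
$$\sum_{j\ge2^l}|w_j||(Ey)_j|\le Z_y^{1/2}+c_lZ_y/h\le C\tau\{(2^l/\log n)^{1/2}+2^lc_l\}.$$
The left side is convex in $y$. The outer inequality thus also holds for $y=w^{(l)}/c_l$ when $c_l>0$. It follows that
$$|w^\top Ew|\le2\sum_l\sum_{j\ge2^l}|w_j||(Ew^{(l)})_j|\le C\tau\sum_l\{c_l(2^l/\log n)^{1/2}+2^lc_l^2\}\le C\tau.$$
The last step is the Cauchy–Schwarz inequality over the $O(\log n)$ blocks.

*Part (b).* Use part (a) with $2D+8$ in place of $D$. Apply Lemma 3 with $\eta'=\eta$, $v'=v$ and $t=(D+2)\log n$, taking $C_0$ large enough that $z_t\le\eta$. Then take a union bound over $i$.

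*Part (c).* On $\{\|x\|\le\eta\}$, put $\omega_k(x)=\max_{0\le j\le k}(2\eta)^{k-j}\|x^jU\|_{2\to\infty}$. Telescoping and (2) give
$$\|x^kU-x'^kU\|_{\rm F}\le2^{1/2}\|x-x'\|_1\sum_{j<k}\eta^{k-1-j}\|x'^jU\|_{2\to\infty}\le2^{1/2}\|x-x'\|_1\omega_k(x')/\eta.$$
Using this for every exponent up to $k$ gives the same bound on $|\omega_k(x)-\omega_k(x')|$. The pair $(x^kU,\omega_k)$ is therefore $\eta$-stable.

By part (b), with $D+1$ in place of $D$, we may assume that $\|E\|\le\eta$ and that $\|E^{k+1}U\|_{2\to\infty}\le\eta\omega_k(E)$ for $0\le k\le\log_2n$. Then $\omega_{k+1}(E)=2\eta\omega_k(E)$, which proves the claim in this range. For larger $k$, use $\|E^kU\|\le\eta^k$ and $\|U\|_{2\to\infty}\ge n^{-1/2}$. ∎

### S.3. Proofs of Theorems 2, 3 and 4

*Stability of the eigenvectors.* Let $\eta\le\Delta/4$. For $\|x\|\le\eta$, let $\hat U$ and $\hat\Lambda$ be the leading eigenvectors and eigenvalues of $M+x$. Put
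$$P=UU^\top,\quad\hat P=\hat U\hat U^\top,\quad V=\hat PU-U,\quad s=\|V\|,\quad\omega=\|V\|_{2\to\infty}+\eta m/\Delta.$$
By Weyl's inequality, the leading eigenvalues of $M+x$ have modulus at least $|\lambda_r|-\Delta/4$, and the others have modulus at most $|\lambda_r|-3\Delta/4$. Applying (3) to $(I-\hat P)U$ gives
$$s\le\frac{4\|xU\|}{3\Delta}\le\frac13.\tag{9}$$
The singular values of $U^\top\hat U$ lie in $[(1-s^2)^{1/2},1]$, and $\hat U=(U+V)(\hat U^\top U)^{-1}$. Hence
$$\|W-U^\top\hat U\|\le s^2,\qquad\|\hat U\|_{2\to\infty}\le2(m+\|V\|_{2\to\infty})\le2\Delta\omega/\eta.\tag{10}$$

For a second point $x'$, the matrix $Y=(I-\hat P)\hat U'$ satisfies
$$Y\hat\Lambda'-(M+x)(I-\hat P)Y=(I-\hat P)(x'-x)\hat U'.$$
The separation in (3) is at least $\Delta/2$. By (2) and (10),
$$\|V-V'\|_{\rm F}\le\|\hat P-\hat P'\|_{\rm F}=2^{1/2}\|Y\|_{\rm F}\le\frac{4\|x-x'\|_1\|\hat U'\|_{2\to\infty}}\Delta\le\frac{8\omega'\|x-x'\|_1}\eta.$$
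Also $|\omega-\omega'|\le\|V-V'\|_{\rm F}$. Thus $(V,\omega)$ is $\eta$-stable.

*A deterministic decomposition.* Set $x=E$. Expanding $\hat M\hat PU=\hat P\hat MU$ gives
$$V\Lambda-MV=T,\qquad T:=EU+EV-\hat PEU.$$
Define $\mathcal L(Y)=\sum_{k\ge0}M_\perp^kY\Lambda^{-k-1}$. By (3) and the definition of $m$,
$$\|M_\perp\mathcal L(Y)\|_{2\to\infty}\le m\|Y\|.\tag{11}$$
Multiplying the equation for $V$ by $I-P$ gives $(I-P)V=\mathcal L\{(I-P)T\}$. Consequently,
$$V=PV+\big[T-PT+M_\perp\mathcal L\{(I-P)T\}\big]\Lambda^{-1}.$$
Since $\|(I-\hat P)U\|=\|(I-P)\hat U\|=s$, we have
$$\|PV\|_{2\to\infty}\le ms^2,\qquad\|PT\|_{2\to\infty}\le2ms\|E\|,\qquad\|(I-P)(T-EU)\|\le2s\|E\|,$$
$$\|\hat PEU\|_{2\to\infty}\le\|\hat U\|_{2\to\infty}(\|U^\top EU\|+s\|E\|).$$
In addition, $\hat UW^\top-U=V+\hat U(W^\top-\hat U^\top U)$. Combine these facts with (9)–(11). Both $V$ and $\hat UW^\top-U$ then have the form
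$$\{EU+EV+M_\perp\mathcal L(EU)\}\Lambda^{-1}+Q,\tag{12}$$
where, in each case and with an absolute constant $C$,
$$\|Q\|_{2\to\infty}\le C(m+\|V\|_{2\to\infty})(\|U^\top EU\|+s\|E\|)/\Delta.\tag{13}$$

*Proof of Theorem 2.* Take $\eta=C_0\tau$, with $C_0$ chosen for the exponent $D+2$. By Theorem 1 we may assume that
$$\|E\|\le\eta,\qquad\|EU\|_{2\to\infty}\le2\eta m,\qquad\|EV\|_{2\to\infty}\le\eta\omega.$$
Since $\|\Lambda^{-1}\|\le1/\Delta$, the bounds (11)–(13) give $\|V\|_{2\to\infty}\le C(\eta/\Delta)(m+\|V\|_{2\to\infty})$. When $\eta/\Delta$ is small enough, it follows that
$$\|V\|_{2\to\infty}\le\omega\le C\tau m/\Delta.\tag{14}$$
Substituting (14) into (12) and (13) proves the first bound.

For the second bound, let $u_k$ be the $k$th column of $U$. The $(i,k)$ entry of $M_\perp\mathcal L(EU)$ is $c^\top Eu_k$, where $c=(\lambda_kI-M_\perp)^{-1}(M_\perp)_i$ has norm at most $m$. Lemma 1, (6) and a union bound show that, outside an event of probability $n^{-D-2}$,
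$$\|M_\perp\mathcal L(EU)\|_{2\to\infty}\le Cr^{1/2}\tau m^2,\qquad\|U^\top EU\|\le Cr\tau m.$$
We also have $\|EV\|_{2\to\infty}\le C\tau^2m/\Delta$ and $s\|E\|\le C\tau^2/\Delta$. Inserting these four bounds into (12) and (13) gives the bound on $R$. ∎

*Proof of Theorem 3.* Write $d=n\rho_n$. Here constants $C$ depend only on $a$ and $K(1)$. We first show that, for each fixed $\epsilon>0$ and all large $n$,
$$\mathbb P(\|E\|>\epsilon\Delta)\le n^{-6}.\tag{15}$$
We use the following consequence of Bilu & Linial (2006, Lemma 3.3). Suppose that a symmetric matrix $B$ has absolute row sums at most $D_0$, and that $|1_S^\top B1_T|\le\beta(|S||T|)^{1/2}$ for all sets $S,T$, where $0<\beta\le D_0$. Then $\|B\|\le C\beta\{1+\log(D_0/\beta)\}$, with $C$ absolute.

Since $|E_{ij}|\le E_{ij}+2M_{ij}$, Lemma 1 with $b=1$ bounds all absolute row sums of $E$ by $Cd$, outside an event of probability $n^{-7}$.

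Now fix $b\in(0,1)$. There are at most $(en/l)^{2l}$ pairs of sets with $1\le|S|=k\le|T|=l$. Apply Lemma 1 to each pair, with $t=Cl\log(en/l)$. Outside a further event of probability $n^{-7}$, all of them satisfy
$$\frac{|1_S^\top E1_T|}{(kl)^{1/2}}\le C\min\big[\{K(b)d\}^{1/2}+bd(l/k)^{1/2},\ d(k/l)^{1/2}\big]\le C\{K(b)d\}^{1/2}+Cb^{1/2}d.$$
The second term in the minimum comes from the row sums. For large $n$ we obtain $\|E\|\le Cb^{1/2}\log(e/b)\,d$. Taking $b$ small proves (15).

Next take $\eta=\Delta/4$, $\eta'=\epsilon\Delta$ with $\epsilon\le1/6$, and $v=K(b)d$. We have $m\ge(r/n)^{1/2}$ and $\omega\ge m/4$. On $\{\|x\|\le\eta'\}$, (9) therefore gives
$$\sum_j\kappa_{ij}\|V_j\|\le(v/n)(nr)^{1/2}s\le6\epsilon v\omega.$$
Apply Lemma 3 with $v'=6\epsilon v$ and $t=2\log n$. Given a small $\delta>0$, choose $b$ small and then $\epsilon\le\delta$ small, so that $z_t\le\delta\Delta$ for all large $n$. By (15) and a union bound, $\|EV\|_{2\to\infty}\le\delta\Delta\omega$ with probability tending to one.

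Theorem 1(c), used with $b=1$, gives $\|EU\|_{2\to\infty}\le C\Delta m$ with probability tending to one. Then (11)–(13) give
$$\|V\|_{2\to\infty}\le Cm+C\delta(m+\|V\|_{2\to\infty}),$$
so $\|V\|_{2\to\infty}\le Cm$. A second use of (11)–(13) gives $\|R\|_{2\to\infty}\le C\delta m$. The result follows because $\delta$ is arbitrary, $m=O(n^{-1/2})$ and $AU\Lambda^{-1}=U+EU\Lambda^{-1}$. ∎

*Proof of Theorem 4.* Take $\eta=C_0\tau$, with $C_0$ large enough that $\mathbb P(\|E\|>\eta)\le n^{-6}$. Lemma 3, applied with $t$ fixed and combined with (14), gives
$$\|(EV)_i\|=O_{\mathbb P}\{(v^{1/2}+b)\tau m/\Delta\}.$$
The variance bound of Lemma 1 and (6) give
$$\|U^\top EU\|=O_{\mathbb P}(v^{1/2}m),\qquad\|\{M_\perp\mathcal L(EU)\}_i\|=O_{\mathbb P}(v^{1/2}m^2).$$
The same variance bound gives $\mathbb E\|EU\|_{\rm F}^2\le\sum_{i,j}\kappa_{ij}\|U_j\|^2\le rv$. By (9), therefore, $s\|E\|=O_{\mathbb P}(v^{1/2}\tau/\Delta)$. Insert these bounds into the $i$th row of (12), using (13) and (14). This proves the bound on $R_i$, and Slutsky's theorem gives the limit. ∎

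### S.4. Proof of Theorem 5

The construction uses the lack of exact identification in approximate factor models (Chamberlain & Rothschild, 1983). Put $k=n/2$, $\sigma=2\lambda/k$ and $t=\min\{1,v/(100\lambda^2)\}$. Let $x_0\in\mathbb R^k$ be the vector of ones, and obtain $x_1$ by increasing its first coordinate by $t$. Define
$$\Sigma_0=I,\qquad\Sigma_1=I+\sigma^2(x_0x_0^\top-x_1x_1^\top).$$
Then $\|\Sigma_1-I\|\le3\sigma^2tk^{1/2}\le0.12\,vk^{-3/2}<1/2$. The absolute row sums of $\Sigma_1$ are at most $1+3\sigma^2tk$.

Under hypothesis $h\in\{0,1\}$, draw $y\sim\mathcal N_k(0,\sigma^2I)$ and set
$$M=\begin{pmatrix}0&x_hy^\top\\yx_h^\top&0\end{pmatrix}.$$
Let the columns of the upper right block of $E$ be independent $\mathcal N_k(0,\Sigma_h)$ vectors. Fill the diagonal blocks with independent standard normal variables, subject to symmetry. Take $E$ independent of $y$.

The row sums of $(\kappa_{ij})$ are at most $n+12\lambda^2t\le v$. With probability tending to one, $\|x_h\|\|y\|\in[\lambda,3\lambda]$ and $\|y\|_\infty/\|y\|\le3(n^{-1}\log n)^{1/2}$. On that event, the model given $y$ belongs to $\mathcal C(\lambda,v)$.

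After averaging over $y$, the columns of the upper right block of $\hat M$ are independent Gaussian vectors with covariance $\sigma^2x_hx_h^\top+\Sigma_h$. This matrix does not depend on $h$, so the data have the same law under both hypotheses.

On the other hand, $\|U_1\|$ equals $k^{-1/2}$ under one hypothesis and $(1+t)(k+2t+t^2)^{-1/2}$ under the other. For $k\ge5$, these values differ by at least $t/(2k^{1/2})$. Under one of the hypotheses, therefore, $\|\tilde U_1\|$ differs from $\|U_1\|$ by at least $t/(4k^{1/2})$ with probability at least $1/2$. Row norms are invariant under orthogonal transformations. Discarding the exceptional values of $y$ proves the claim. ∎

### S.5. Proof of Proposition 1

Let $f,g$ be as in Assumption 1. By translation we regard them as functions of $\hat M$. Integration along a segment shows that, with $\delta=\|y-x\|_1$,
$$g(y)\le e^{\delta/b}g(x),\qquad|f(y)-f(x)|\le\delta e^{\delta/b}g(x).\tag{16}$$
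In particular, we may assume that $g>0$, since otherwise $f$ is constant.

*Part (a).* For smooth $f$, Gaussian integration by parts gives $\mathbb E(E_\alpha f)=\sum_\beta\operatorname{cov}(E_\alpha,E_\beta)\,\mathbb E\partial_\beta f$. This implies (4). In general, convolve $f$ and $g$ with the same mollifier and pass to the limit.

*Part (b).* Let $\xi'$ be an independent copy of $\xi$. Form $\xi^l$ by substituting $\xi'$ in coordinate $l$, and $\xi^{[l]}$ by substituting it in the first $l$ coordinates. Telescoping, and exchanging $\xi_l$ with $\xi_l'$ as in Chatterjee (2008), gives
$$\operatorname{cov}(\hat M_\alpha,f)=\frac12\sum_l\mathbb E\big[\{f(\xi)-f(\xi^l)\}\{\hat M_\alpha(\xi^{[l-1]})-\hat M_\alpha(\xi^{[l]})\}\big].$$
Let $g_l$ be the value of $g$ when $\xi_l$ is set to zero. It is independent of $(\xi_l,\xi_l')$. By (16), the $l$th expectation has modulus at most
$$K\Gamma_{\alpha l}\,\mathbb E\{(\xi_l-\xi_l')^2\phi_l\phi_l'\}\,\mathbb Eg_l\le4K\Gamma_{\alpha l}\,\mathbb E(\xi_l^2\phi_l)\,\mathbb E\phi_l\,\mathbb Eg_l.$$
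Also $g\ge g_l/\phi_l$, so Jensen's inequality gives $\mathbb Eg_l\le\mathbb E\phi_l\,\mathbb Eg$.

*Part (c).* We have $\mathbb E(E_\alpha f)=M_\alpha\mathbb E\{f(A^\alpha)-f(A)\}$. Apply (16).

*Part (d).* Fix an edge $\alpha$. Run two Gibbs samplers on the other $N$ edges, holding $\alpha$ fixed. At each step, both update the same uniformly chosen edge using the same uniform variable. The first sampler has $x_\alpha=0$ and transition operator $\mathsf P$. The second has $y_\alpha=\iota\in\{0,1\}$.

Let $H$ count the disagreements away from $\alpha$. Let $p_+$ and $p_-$ be the probabilities that $H$ increases or decreases in one step. Then $Np_+$ is the sum of $|p_\beta(x)-p_\beta(y)|$ over the agreeing edges, and $H-Np_-$ is the same sum over the disagreeing edges. Choose $\theta>0$ so that $\gamma'=e^{3\theta}\gamma<1$. The hypothesis gives
$$N(e^{3\theta}p_+-p_-)\le\gamma'(H+\iota)-H.$$

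Let $\mathcal H$ consist of the positive functions on $\{x_\alpha=0\}$ whose logarithms are $\theta$-Lipschitz. One step changes $h\in\mathcal H$ by a factor in $[e^{-\theta},e^\theta]$. Put $c_\theta=e^{-2\theta}(e^\theta-1)$, and let primes denote the next state. Then
$$\mathbb E\{h(x')e^{\theta H'}\mid x,y\}\le e^{\theta H}\big[\mathsf Ph(x)+c_\theta h(x)\{\gamma'(H+\iota)-H\}/N\big].\tag{17}$$
For $\iota=0$, this implies $\mathsf Ph(y)\le e^{\theta H}\mathsf Ph(x)$. So $\mathsf P$ maps $\mathcal H$ into itself.

Now take $\iota=1$. We have $\gamma'(H+1)-H\le-1$ outside a bounded range of $H$, and $h/\mathsf Ph\in[e^{-\theta},e^\theta]$. The right side of (17) is therefore at most
$$\mathsf Ph(x)\{(1-c/N)e^{\theta H}+C/N\},$$
where $c\in(0,1)$ and $C$ depend only on $\gamma$.

Let $(X,Y)$ have a stationary law of the coupled chain. Its marginals are the laws of $A$ given $A_\alpha=0$ and given $A_\alpha=1$. The quantity
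$$S=\sup_{h\in\mathcal H}\mathbb E\{h(X)e^{\theta H}\}/\mathbb Eh(X)$$
is finite. Stationarity and $\mathsf P\mathcal H\subseteq\mathcal H$ give $S\le(1-c/N)S+C/N$, so $S\le C/c$.

Finally take $b=2/\theta$. Then $g\in\mathcal H$, and (16) gives $|f(Y)-f(X)|\le C'e^{\theta H}g(X)$, with $C'$ depending only on $\gamma$. Hence
$$|\mathbb E(E_\alpha f)|=M_\alpha(1-M_\alpha)|\mathbb E\{f(Y)-f(X)\}|\le KM_\alpha(1-M_\alpha)\mathbb Eg(X)\le KM_\alpha\mathbb Eg(A).\qquad∎$$

### S.6. The block model with prescribed degrees (continued)

*The coupling.* To force two given half-edges to be paired, choose uniformly an ordered matched pair whose members lie in the same respective blocks. Move that pair to the required positions by at most two transpositions of half-edges within blocks.

The number of available pairs is the same for every pairing, and the model is invariant under such transpositions. The result therefore has the required conditional law. Each transposition replaces at most two edges, and so changes $A$ by at most 8 in $\|\cdot\|_1$. Each entry $A_\alpha$ is a sum of pairing indicators, so a mixture of these couplings verifies Proposition 1(c) with $K=16$.

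*Proof of Corollary 2.* The entries of $M$ are at most $3d/n$. Its eigenvalues are $d$ on the constant vector, $d(1-2q)$ on $u$, and $O(1/n)$ otherwise. Assumption 3 thus holds with $r=2$ for every $b$. The constant vector is also an eigenvector of $A$ with eigenvalue $d$, so we may take $W=I$ with probability tending to one.

Let $N_i$ count the edges from $i$ to the other block. It is hypergeometric, with $d$ draws from a population of size $nd/2$ and success fraction $q$. Moreover,
$$(Au)_i=u_i(d-2N_i),\qquad(Eu)_i=-2u_i(N_i-dq).$$
Part (a) follows from Theorem 4 and the hypergeometric central limit theorem.

For part (b), Hoeffding's inequality for sampling without replacement gives $\mathbb P(N_i\ge xd)\le e^{-dI(x)}$ for $x>q$. Here $I(x)$ is the Kullback–Leibler divergence of Bernoulli$(x)$ from Bernoulli$(q)$, and $I(1/2)=\log(1/\chi)$. If $a\log(1/\chi)>1$, then for some $\epsilon>0$ we have $\max_iN_i\le(1/2-\epsilon)d$ with probability tending to one. Theorem 3 then shows that every sign of $\hat u$ is correct.

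Suppose instead that $a\log(1/\chi)<1$, and let $k$ be $\lfloor d/2\rfloor$ or $\lceil d/2\rceil$. Comparison with sampling with replacement shows that, for distinct $i,j$ in one block,
$$\mathbb P(N_i=k)=n^{-a\log(1/\chi)+o(1)},\qquad\mathbb P(N_i=N_j=k)=\{1+o(1)\}\mathbb P(N_i=k)^2.$$
By Chebyshev's inequality, there is $\delta>0$ such that each block contains at least $n^\delta$ vertices with each of these values, with probability tending to one.

The expected number of loops is $O(d)$, and each vertex has at most $d$ neighbours. With probability tending to one, there are thus nonadjacent, loop-free vertices $i,j$ in opposite blocks with $N_i+N_j=d$. Exchanging them gives a second bisection with the same cut size.

Even given the full pairing, the posterior is uniform over bisections with the prescribed cut size. No estimator can therefore succeed with probability above $1/2+o(1)$. ∎
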